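\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Atomic inner factors of the Dirichlet space]{An elementary proof of the Shapiro--Shields theorem for singular inner factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartz and Richter characterized the sequences of masses for which an atomic singular inner function divides a non-zero function in the Dirichlet space, wherever the atoms are placed. We give a short self-contained proof of their theorem. Sufficiency comes from differentiating an explicit product of logarithms, and necessity from computing a variance. The same arguments recover several results about zero sets.
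\end{abstract}

\maketitle

\section{Introduction}

An analytic function $f$ on the unit disc $\D$ belongs to the Dirichlet space $\mathcal D$ if
\[
  D(f)=\int_\D |f'|^2\,dA<\infty,
\]
where $A$ is area measure divided by $\pi$. The space $\mathcal D$ lies inside the Hardy space $H^2$. As in \cite{HR}, we say that an inner function $I$ is a \emph{factor} of $\mathcal D$ if $IH^2\cap\mathcal D\neq\{0\}$.

For a Blaschke product with zeros $\{r_n\lambda_n\}$, where $0<r_n<1$ and $\lambda_n$ lies on the unit circle $\T$, Shapiro and Shields \cite{SS62} found the sufficient condition $\sum_n 1/\log\frac{1}{1-r_n}<\infty$. When this series diverges, Nagel, Rudin and Shapiro \cite{NRS82} chose the $\lambda_n$ so that no non-zero function in $\mathcal D$ vanishes at all the points $r_n\lambda_n$. Bogdan \cite{Bogdan96} showed that a random choice works, and Richter, Ross and Sundberg \cite{RRS04} arranged that $\lambda_n\to1$. An account of this theory is given in \cite[Chapter 4]{EKMR}.

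This note concerns the corresponding problem for the singular inner functions
\[
  S_\mu(z)=\exp\Big(-\sum_n a_n\frac{\lambda_n+z}{\lambda_n-z}\Big),
  \qquad \mu=\sum_n a_n\delta_{\lambda_n}.
\]
It was solved in \cite[Theorem 1.3]{HR}.

\begin{theorem}[Hartz--Richter]\label{thm:main}
Suppose that $a_n>0$ and $\sum_n a_n<\infty$. Then the following statements are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
  \item $S_\mu$ is a factor of $\mathcal D$ for every choice of points $\lambda_n\in\T$;
  \item $S_\mu$ is a factor of $\mathcal D$ for every choice of points $\lambda_n\in\T$ that tend to $1$;
  \item $\displaystyle\sum_n\frac{1}{\log(1+1/a_n)}<\infty$.
\end{enumerate}
\end{theorem}

To prove that (iii) implies (i), Hartz and Richter compute the extremal function for a single atom as a limit of extremal functions for finite Blaschke products. They then multiply such functions, using the theorem that extremal functions are contractive multipliers. A test function can replace the computation \cite[Remark 10.2]{HR}, but the multiplier theorem is still needed. For the converse they combine the Nagel--Rudin--Shapiro theorem, a localization theorem for uniqueness sets, and Carleson's formula for the Dirichlet integral \cite{Carleson60}. Another route is opened by \cite[Appendix B]{HR}, which reduces Theorem \ref{thm:main}, again by Carleson's formula, to the theorems on zero sets quoted above.

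We will use none of these results. Under condition (iii), we put
\begin{equation}\label{eqn:g}
  g(z)=\prod_n\frac{\log\big(1+(1-\overline{\lambda_n}z)/\sqrt{a_n}\,\big)}{\log\big(1+1/\sqrt{a_n}\,\big)}
\end{equation}
and check that $S_\mu g^2\in\mathcal D$. Parseval's identity and the product rule show that $g\in\mathcal D$, and $S_\mu'g^2$ is simply bounded. If (iii) fails, we place the atoms at random on shrinking arcs. A weighted average of reproducing kernels, taken at points where $S_\mu$ is tiny, then approximates the kernel at the origin. Beyond textbook facts about $H^2$, the only outside result in the proof is Runge's theorem.

Several ingredients have precedents. The factors in \eqref{eqn:g} are modelled on the functions $1-k_w/k_w(w)$, where $k_w$ is the reproducing kernel. These appear in the proof of the Shapiro--Shields theorem by means of the Pick property; see \cite[Chapter 2]{Seip04} and \cite[Section 3]{BEK26}. Factors that vanish at the atoms are used in \cite[Section 10 and Appendix B]{HR}, and the scale $\sqrt{a_n}$ occurs in \cite[Remark 10.2]{HR}. The use of random arguments goes back to Bogdan \cite{Bogdan96}, and our variance estimate is Maurey's empirical method \cite{Pisier81}. The polynomial that confines the atoms to an arc plays the role of the quenching function in Carleman's formula \cite{Aizenberg93}. The savings come from Lemma \ref{lem:one_factor}, which takes the place of the multiplier theory, and from Lemma \ref{lem:arc}, which does the work of the Nagel--Rudin--Shapiro theorem and of the localization at once.

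Section \ref{sec:prelim} fixes notation. Since (i) trivially implies (ii), two implications remain: we prove (iii) $\Rightarrow$ (i) in Section \ref{sec:product} and (ii) $\Rightarrow$ (iii) in Section \ref{sec:random}. In Section \ref{sec:zeros} we read off the consequences for zero sets.

\section{Preliminaries}\label{sec:prelim}

Let $m$ be normalized arc length on $\T$. In terms of Taylor coefficients, $D(f)=\sum_j j|\widehat f(j)|^2$. Thus, if $f$ is analytic in a neighborhood of $\overline\D$, Parseval's identity gives
\begin{equation}\label{eqn:parseval}
  D(f)=\int_\T \Re\big(zf'\overline f\,\big)\,dm.
\end{equation}
We give $\mathcal D$ the Hilbert space norm $\|f\|^2=\sum_{j\ge0}(j+1)|\widehat f(j)|^2$, which dominates the $H^2$ norm. For $w\in\D$ we have $f(w)=\langle f,k_w\rangle$, where $k_w(z)=\sum_{j\ge0}(\overline wz)^j/(j+1)$. In particular $k_0=1$, and for $0<r<1$ and $\lambda\in\T$,
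\begin{equation}\label{eqn:kernel}
  \|k_{r\lambda}\|^2=\|k_r\|^2=\sum_{j\ge0}\frac{r^{2j}}{j+1}\le 1+\log\frac1{1-r}.
\end{equation}

\section{Singular inner factors: an explicit product}\label{sec:product}

We first examine one factor of \eqref{eqn:g}. The important estimate is part (b) below, which bounds the positive part of the integrand in \eqref{eqn:parseval}. Logarithms are principal branches, and $x^+=\max(x,0)$.

\begin{lemma}\label{lem:one_factor}
Let $b>0$, let $L=\log(1+1/b)$, and let
\[
  \varphi(z)=\frac1L\log\Big(1+\frac{1-z}{b}\Big).
\]
Then $\varphi$ is analytic in a neighborhood of $\overline\D$, has positive real part in $\D$, and satisfies
\begin{enumerate}[label=\normalfont{(\alph*)}]
  \item $|\varphi(z)|\le 1+\dfrac3L$ and $|\varphi(z)|\le\dfrac{|1-z|}{bL}$ for $z\in\overline\D$;
  \item $\displaystyle\int_\T\big(\Re (z\varphi'\overline\varphi)\big)^+\,dm\le\frac1L$.
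\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=1+(1-z)/b$ and $\ell=L\varphi=\log w$. On $\overline\D$ we have $\Re w\ge1$, with strict inequality in $\D$, and $|w|\le 2(1+1/b)$. This gives the analyticity and the positivity, as well as
\[
  0\le\Re\ell\le L+\log2,\qquad |\Im\ell|\le\pi/2.
\]
Hence $|\ell|\le L+3$. Integrating $1/\zeta$ along the segment from $1$ to $w$ gives $|\ell|\le|w-1|$, and (a) follows.

For (b), let $r=1/(1+b)$, so that $L=\log\frac1{1-r}$ and
\begin{equation}\label{eqn:series}
  \ell=L+\log(1-rz)=L-\sum_{j\ge1}\frac{r^jz^j}{j},
  \qquad
  z\ell'=1-\frac1{1-rz}=-\sum_{j\ge1}r^jz^j.
\end{equation}
Since $\Re\frac{1}{1-rz}\ge\frac12$, we have $\Re(z\ell')\le\frac12$. Together with $\Re\ell\ge0$, this yields
\[
  \Re(z\ell'\overline\ell)=\Re(z\ell')\Re\ell+\Im(z\ell')\Im\ell
  \le\tfrac12\Re\ell+\Im(z\ell')\Im\ell=:h .
\]
Both $\Im(z\ell')=-r\Im z/|1-rz|^2$ and $\Im\ell=\arg(1-rz)$ have the sign of $-\Im z$, so $h\ge0$. Finally, by \eqref{eqn:series} and the orthogonality of the functions $\sin j\theta$,
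\[
  \int_\T h\,dm=\frac L2+\frac12\sum_{j\ge1}\frac{r^{2j}}{j}\le L.
\]
Dividing by $L^2$ proves (b).
\end{proof}

Because it controls the positive part, the bound in (b) survives multiplication by a bounded non-negative weight. This lets us pass to products.

\begin{proposition}\label{prop:product}
Let $\lambda_n\in\T$, and let $a_n>0$ satisfy condition {\normalfont(iii)} of Theorem \ref{thm:main}. Then \eqref{eqn:g} defines a bounded function $g\in\mathcal D$ without zeros in $\D$. Moreover, $Ig^2\in\mathcal D$ for every inner function $I$ such that
\begin{equation}\label{eqn:derivative}
  |I'(z)|\le c\sum_n\frac{a_n}{|\lambda_n-z|^2}\qquad(z\in\D)
\end{equation}
for some constant $c$.
\end{proposition}

\begin{proof}
The $n$th factor of $g$ is $\varphi_n(z)=\varphi(\overline{\lambda_n}z)$, where $\varphi$ is the function in Lemma \ref{lem:one_factor} for $b=\sqrt{a_n}$. The corresponding constants
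\[
  L_n=\log(1+1/\sqrt{a_n})\ge\tfrac12\log(1+1/a_n)
\]
satisfy $\sum_n1/L_n<\infty$. By \eqref{eqn:series}, $|\varphi_n(z)-1|\le L_n^{-1}\log\frac1{1-|z|}$. So the product converges locally uniformly in $\D$, and it has no zeros because its factors have none. By Lemma \ref{lem:one_factor}(a), every subproduct is bounded by $M=\prod_n(1+3/L_n)<\infty$, and
\begin{equation}\label{eqn:vanishing}
  |g(z)|\le M|\varphi_n(z)|\le M\frac{|\lambda_n-z|}{\sqrt{a_n}\,L_n}
  \qquad\text{for all }n\text{ and all }z\in\D.
\end{equation}

Let $g_N=\varphi_1\cdots\varphi_N$. From \eqref{eqn:parseval}, the product rule and Lemma \ref{lem:one_factor}(b) we obtain
\[
  D(g_N)=\sum_{n\le N}\int_\T\Re\big(z\varphi_n'\overline{\varphi_n}\big)\prod_{i\le N,\ i\ne n}|\varphi_i|^2\,dm
  \le M^2\sum_n\frac1{L_n}.
\]
Thus $g\in\mathcal D$ by Fatou's lemma. If $I$ satisfies \eqref{eqn:derivative}, then \eqref{eqn:vanishing} shows that
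\[
  |(Ig^2)'|\le|I'||g|^2+2|g||g'|\le cM^2\sum_n\frac1{L_n^2}+2M|g'|,
\]
and the right-hand side is square integrable over $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\normalfont(iii) $\Rightarrow$ (i)}]
Since
\[
  S_\mu'(z)=-S_\mu(z)\sum_n\frac{2a_n\lambda_n}{(\lambda_n-z)^2},
\]
the function $S_\mu$ satisfies \eqref{eqn:derivative} with $c=2$. Hence $S_\mu g^2$ is a non-zero element of $S_\mu H^2\cap\mathcal D$.
\end{proof}

\begin{remark}
The function $g$ is outer, so $S_\mu$ is exactly the inner part of $S_\mu g^2$. Indeed, each $\varphi_n$ has positive real part and is therefore outer. Consequently $\log(1+3/L_n)-\log|\varphi_n|$ is the Poisson integral of a non-negative integrable function. By monotone convergence, so is the sum $\log M-\log|g|$ of these functions.
\end{remark}

\section{Singular inner factors: random atoms}\label{sec:random}

For the converse, we bound $f(0)$ by the values of $f$ at finitely many points whose moduli are given and whose arguments lie in a given arc.

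\begin{lemma}\label{lem:arc}
Let $J\subsetneq\T$ be a non-empty open arc and let $\eps>0$. There is a constant $C=C(J,\eps)>0$ with the following property. If $\{r_n\}_{n\in F}$ is a finite family in $(0,1)$ such that
\[
  T:=\sum_{n\in F}\frac1{\|k_{r_n}\|^2}\ge\frac{C^2}{\eps^2},
\]
then there are points $\lambda_n\in J$, $n\in F$, such that
\[
  |f(0)|\le2\eps\|f\|+C\max_{n\in F}|f(r_n\lambda_n)|\qquad\text{for all }f\in\mathcal D.
\]
\end{lemma}

\begin{proof}
The compact set $\{0\}\cup(\T\setminus J)$ has connected complement in the plane. By Runge's theorem, there is a polynomial $p$ with $p(0)=1$ and $|p|\le\eps$ on $\T\setminus J$. Let $C=\max_\T|p|$. For $f\in\mathcal D$ and $0<r<1$, the mean value property gives $f(0)=\int_\T p(\lambda)f(r\lambda)\,dm(\lambda)$, and so
\begin{equation}\label{eqn:quench}
  \Big|f(0)-\int_Jp(\lambda)f(r\lambda)\,dm(\lambda)\Big|
  \le\eps\int_\T|f(r\lambda)|\,dm(\lambda)\le\eps\|f\|.
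\end{equation}

Choose the $\lambda_n$ independently and uniformly at random in $J$, and define random vectors in $\mathcal D$ by
\[
  X_n=m(J)\,\overline{p(\lambda_n)}\,k_{r_n\lambda_n},
  \qquad X=\sum_{n\in F}c_nX_n,
  \qquad\text{where } c_n=\frac1{T\|k_{r_n}\|^2}.
\]
For $r=r_n$, the integral over $J$ in \eqref{eqn:quench} is $\langle f,\E X_n\rangle$. Thus \eqref{eqn:quench} says that $\|1-\E X_n\|\le\eps$. As $\sum_{n\in F}c_n=1$, also $\|1-\E X\|\le\eps$. Variances of independent vectors add, and $\|X_n\|\le C\|k_{r_n}\|$, so
\begin{align*}
  \E\|1-X\|^2&=\|1-\E X\|^2+\sum_{n\in F}c_n^2\,\E\|X_n-\E X_n\|^2\\
  &\le\eps^2+C^2\sum_{n\in F}c_n^2\|k_{r_n}\|^2=\eps^2+\frac{C^2}T\le2\eps^2.
\end{align*}
Fix an outcome for which $\|1-X\|\le2\eps$. Then, for every $f\in\mathcal D$,
\[
  |f(0)|\le|\langle f,1-X\rangle|+|\langle f,X\rangle|
  \le2\eps\|f\|+C\sum_{n\in F}c_n|f(r_n\lambda_n)|,
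\]
and the last sum is at most $\max_{n\in F}|f(r_n\lambda_n)|$.
\end{proof}

Applying the lemma to arcs that shrink to $1$ produces a uniqueness theorem in which the function need only be small on the sequence.

\begin{proposition}\label{prop:uniqueness}
Let $r_n\in(0,1)$ satisfy $r_n\to1$ and $\sum_n1/\log\frac1{1-r_n}=\infty$, and let $\eta_n>0$ tend to $0$. Then there are $\lambda_n\in\T$ with $\lambda_n\to1$ such that the only $f\in\mathcal D$ with $f(r_n\lambda_n)=O(\eta_n)$ is $f=0$.
\end{proposition}

\begin{proof}
For $j\ge1$, let $J_j=\{\lambda\in\T:|\lambda-1|<1/j\}$ and $C_j=C(J_j,1/j)$. By \eqref{eqn:kernel}, $\sum_n\|k_{r_n}\|^{-2}=\infty$. We can therefore choose, one after another, disjoint finite sets of indices $F_1,F_2,\ldots$ such that
\[
  C_j\max_{n\in F_j}\eta_n\le\frac1j
  \qquad\text{and}\qquad
  \sum_{n\in F_j}\frac1{\|k_{r_n}\|^2}\ge j^2C_j^2.
\]
For $n\in F_j$, take $\lambda_n\in J_j$ from Lemma \ref{lem:arc}. For all other $n$, put $\lambda_n=1$. Then $\lambda_n\to1$.

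Suppose that $f\in\mathcal D$ is non-zero and $f(r_n\lambda_n)=O(\eta_n)$. Dividing $f$ by a power of $z$ preserves these properties, so we may assume that $f(0)\ne0$. Choose $K$ with $|f(r_n\lambda_n)|\le K\eta_n$ for all $n$. Lemma \ref{lem:arc} gives $|f(0)|\le(2\|f\|+K)/j$ for every $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\normalfont(ii) $\Rightarrow$ (iii)}]
Suppose that (iii) fails, and set
\[
  r_n=\frac1{1+a_n^2},\qquad \eta_n=e^{-2/a_n}(1+a_n^{-2})^{1/2}.
\]
Since $a_n\to0$, we have $r_n\to1$ and $\eta_n\to0$. Also
\[
  \log\frac1{1-r_n}=\log(1+a_n^{-2})\le2\log(1+1/a_n),
\]
so Proposition \ref{prop:uniqueness} applies. Let $\lambda_n\to1$ be the points that it provides, and let $\mu=\sum_na_n\delta_{\lambda_n}$.

Assume that $f=S_\mu u\in\mathcal D$ with $u\in H^2$. Keeping only the $n$th atom of $\mu$ and using the bound $|u(z)|\le\|u\|_{H^2}(1-|z|)^{-1/2}$, we find that
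\[
  |f(r_n\lambda_n)|\le\exp\Big(-a_n\frac{1+r_n}{1-r_n}\Big)\frac{\|u\|_{H^2}}{(1-r_n)^{1/2}}\le\eta_n\|u\|_{H^2}.
\]
Hence $f=0$. Thus $S_\mu$ is not a factor of $\mathcal D$, and (ii) fails.
\end{proof}

\section{Zero sets}\label{sec:zeros}

The theorems on zero sets that entered the earlier proofs now come out as consequences. Proposition \ref{prop:uniqueness} contains the results of \cite{NRS82} and \cite{RRS04} described in the introduction. Proposition \ref{prop:product} gives a direct proof of the following sufficient condition \cite[Theorem 6.1]{HR}.

\begin{theorem}[Hartz--Richter]\label{thm:zeros}
Split a sequence $Z$ in $\D$ into non-empty subsequences $Z_n$, and let $\lambda_n\in\T$. If the numbers
\[
  a_n=2\sum_{w\in Z_n}\frac{|\lambda_n-w|^2}{1-|w|^2}
\]
are finite and satisfy condition {\normalfont(iii)} of Theorem \ref{thm:main}, then some function in $\mathcal D$ vanishes exactly on $Z$, counting multiplicities.
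\end{theorem}

\begin{proof}
We have $\sum_{w\in Z_n}(1-|w|)\le a_n\le1/\log(1+1/a_n)$, so $Z$ is the zero sequence of a Blaschke product $B$. Let $w\in Z_n$ and $z\in\D$. Both $|\lambda_n-w|$ and $|1-\overline wz|$ are at least $1-|w|$, whence
\[
  |\lambda_n-z|\le|1-\overline wz|+|\lambda_n-w|\le2\,\frac{|\lambda_n-w|}{1-|w|}\,|1-\overline wz|.
\]
It follows that
\[
  |B'(z)|\le\sum_{w\in Z}\frac{1-|w|^2}{|1-\overline wz|^2}\le8\sum_n\frac{a_n}{|\lambda_n-z|^2}.
\]
By Proposition \ref{prop:product}, $Bg^2$ belongs to $\mathcal D$ and has the same zeros as $B$.
\end{proof}

If $|\lambda_n-w|\le K_n(1-|w|)$ for all $w\in Z_n$, then $a_n\le2K_n^2\sum_{w\in Z_n}(1-|w|)$, which gives the version for Stolz angles in \cite[Theorem 1.4]{HR}. The case $Z_n=\{r_n\lambda_n\}$ is the Shapiro--Shields theorem.

\end{document}
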